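# The number of faces of an integer hull

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fixed dimension $n$, the integer hull of a rational polyhedron with boundedly many inequalities of size $\varphi$ is known to have $O(\varphi^{n-1})$ vertices. We prove that it has $O(\varphi^{n-1})$ faces of every dimension, which is best possible. The previous bound for facets was $O(\varphi^{(n-1)\lfloor n/2\rfloor})$. In particular, a Gomory corner polyhedron of determinant $\delta$ has $O((1+\log\delta)^{n-1})$ faces; for edges alone the best exponent known was $2n-3$. We also prove that a $k$-dimensional projection of a bounded integer hull has $O(\varphi^{k-1+\varepsilon})$ faces.

## 1. Introduction

The *integer hull* of a polyhedron $P\subset\mathbb R^n$ is $P_I=\operatorname{conv}(P\cap\mathbb Z^n)$. Fix $n$ and put $h=\lfloor n/2\rfloor$.

### Previous results

Suppose $P$ is given by $m$ rational inequalities, each of binary size at most $\varphi$. Following work of Shevchenko and of Hayes and Larman, Cook, Hartmann, Kannan and McDiarmid [CHKM] proved that $P_I$ has $O(m^n\varphi^{n-1})$ vertices. Chirkov improved this to $O(m^h\varphi^{n-1})$. The exponent $n-1$ is optimal, by results of Veselov and of Bárány, Howe and Lovász [BHL]. See [Zo] for a survey.

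The corresponding question for faces of higher dimension goes back to [BHL]. The vertex bound and the upper bound theorem give
$$O\big(m^{h^2}\varphi^{(n-1)h}\big)\tag{1}$$
facets. Zolotykh's survey [Zo] ends with the open problem of whether (1) is attained.

The only improvement I know of is due to Chirkov, Veselov, Gribanov, Malyshev and Zolotykh [CVGMZ] (November 2026). They consider the *corner polyhedron* $\operatorname{conv}\{x\in b+\Lambda:x\ge0\}$, where $b\in\mathbb Z^n$ and $\Lambda\subset\mathbb Z^n$ is a lattice of determinant $\delta$. They show that it has at most $2n6^n(1+\log_2 2\delta)^{2n-3}$ edges. Counting pairs of vertices gives the exponent $2n-2$.

### New results

**Theorem 1.** Let $n\ge2$ and let $P\subset\mathbb R^n$ be defined by $m$ linear inequalities. The total number of faces of $P_I$ is at most

- **(a)** $C_n\,m^{h^2}(\log N)^{n-1}$, if $P\subset[-N,N]^n$ with $N\ge2$ (the coefficients may be real);
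- **(b)** $C_n\,m^{h^2}\varphi^{n-1}$, if each inequality is rational of size at most $\varphi$;
- **(c)** $C_n\,m^{h^2+h}(1+\log\Delta)^{n-1}$, if $P=\{x:Ax\le b\}$, where $A$ is an integer matrix of rank $n$ whose $n\times n$ minors have absolute value at most $\Delta$.

For each $0\le j\le n-1$, the exponent $n-1$ is best possible already for the faces of dimension $j$.

So the exponent of $\varphi$ in (1) is not attained for any $n\ge4$. Part (c), with $m=n$ and $m=n+1$, gives the following.

**Corollary.** Let $\Lambda\subset\mathbb Z^n$ have determinant $\delta$. Every corner polyhedron of $\Lambda$, and the Klein polyhedron $\operatorname{conv}\{x\in\Lambda:x\ge0,\ x\ne0\}$, has $O_n((1+\log\delta)^{n-1})$ faces.

The proof also gives a bound for projections, with an exponent independent of $n$.

**Theorem 2.** Let $P\subset[-N,N]^n$, $N\ge 2$, be defined by $m$ inequalities. For every linear map $\pi:\mathbb R^n\to\mathbb R^k$ and every $\varepsilon>0$, the polytope $\pi(P_I)$ has at most $C(n,m,\varepsilon)(\log N)^{k-1+\varepsilon}$ faces.

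For example, the value function $t\mapsto\max\{(c_0+tc_1)\cdot x:x\in P\cap\mathbb Z^n\}$ has $O((\log N)^{1+\varepsilon})$ breakpoints. The vertex bound gives only $O((\log N)^{n-1})$.

Finally, the exponent of $m$ must be quadratic in $n$, unlike the exponent for vertices.

**Theorem 3.** Let $q\ge1$ and $n\ge 2q+\lceil\log_2q\rceil$. For every integer $M\ge3$ there is a polytope in $[-M^{C_n},M^{C_n}]^n$ with $O_n(M)$ facets whose integer hull has at least $M^{q^2}$ faces.

Thus the best exponent of $m$ in Theorem 1(a) is $n^2/4-O(n\log n)$. I do not determine it exactly, and I do not estimate the constants $C_n$.

### Method

German [Ge] controls the facets of a Klein polyhedron by passing to the dual lattice, normalizing by diagonal maps, and studying cells in a logarithmic plane. We turn this idea into a counting argument. In Section 5 each facet of $P_I$ is charged to a minimal vector $w$ of a dual lattice. We show that the total charge on $w$ is at most a constant times the volume of a cell attached to $w$ in the logarithmic plane. These cells overlap boundedly and lie in a region of volume $O((\log N)^{n-1})$.

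To bound the charge on $w$ we need an estimate that depends on all the successive lattice widths of a polytope. Sections 3 and 4 prove it by induction on scales, using Lenstra's recursion on flat directions [Le]. Flat directions of varying polyhedra were used earlier by Kannan [Ka] and by Eisenbrand and Shmonin [ES].

## 2. Preliminaries

In Sections 2–5, $C$ denotes a constant depending only on $n$ and $m$, which may change from line to line. An *$m$-set* is a finite nonempty set consisting of all integer solutions of at most $m$ real linear inequalities.

### Widths

Put $\operatorname{wd}_w(S)=\sup_{x,y\in S}w\cdot(x-y)$. For a convex body $K$ in a nonzero rational subspace $L$, its *lattice width* is
$$\omega(K)=\min\{\operatorname{wd}_w(K):w\in\mathbb Z^n\setminus L^\perp\}.$$
We use two standard facts.

**Flatness theorem** (Khinchin; see [KL]). There is $\kappa=\kappa(n)\ge2$ such that if $\omega(K)>\kappa$, then every translate of $K$ in $L$ has an integer point in its relative interior.

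**Change of basis.** Given independent $w_1,\dots,w_n\in\mathbb Z^n$, there is a basis of $\mathbb Z^n$ whose members have the form $\sum\theta_jw_j$ with $|\theta_j|\le1$. Hence if $S\subset\mathbb Z^n$ has $\operatorname{wd}_{w_j}(S)\le N$ for all $j$, an affine unimodular map takes $S$ into $[0,nN]^n$.

The next lemma is the classical bound on the weights of a threshold function.

**Lemma 1.** An $m$-set in $[-N,N]^n$, $N\ge2$, can be written as $\{x\in\mathbb Z^n:Ax\le b\}$, where $A$ and $b$ have integer entries of absolute value at most $N^C$. The system has at most $m+2n$ rows, has no zero row, and includes the inequalities $|x_i|\le\lfloor N\rfloor$.

*Proof.* For each original inequality, consider the following conditions on $(a,\beta)\in\mathbb R^{n+1}$. We require $a\cdot x\le\beta$ at the integer points of the cube that satisfy the inequality, and $a\cdot x\ge\beta+1$ at the others. This system is feasible. By Cramer's rule it has a rational solution whose numerators and common denominator are at most $N^C$. Clear the denominator. Finally, add the cube inequalities and discard zero rows. ∎

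**Lemma 2.** Let $\ell$ be a real affine function on $\mathbb R^p$, $p\le n$, and let $N\ge2$. The numbers $\log|\ell(z)|$, for $z\in\mathbb Z^p\cap[-N,N]^p$ with $\ell(z)\neq0$, lie in $p+1$ intervals of length $C\log N$.

*Proof.* Replace $z$ by $(1,z)$, so that $\ell$ becomes linear. Choose $z_1,\dots,z_{p+1}$ successively, with $z_j$ minimizing $|\ell|$ among our points outside $\operatorname{span}(z_1,\dots,z_{j-1})$.

Given $z$, let $j$ be least with $z\in\operatorname{span}(z_1,\dots,z_j)$. By Cramer's rule, the coefficients of $z$ in these vectors are at most $N^C$ in absolute value. Hence $|\ell(z_j)|\le|\ell(z)|\le N^C|\ell(z_j)|$. ∎

### Flags

A *flag* of a $k$-dimensional pointed polyhedron in $\mathbb R^k$ is a chain of faces $F_0\subset\dots\subset F_{k-1}$ with $\dim F_j=j$. We identify it with the sequence $E=(E_j)$ of affine hulls $E_j=\operatorname{aff}F_j$. One flag can therefore belong to several polyhedra.

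If $Q'\subset Q$ are such polyhedra, every face of $Q$ meets $Q'$ in a face. This gives:

**Restriction.** A flag $E$ of $Q$ is a flag of $Q'$ if and only if $Q'\cap E_j$ affinely spans $E_j$ for every $j$.

A *simplicial cone* in $\mathbb R^k$ is a cone generated by a basis. For a finite set $Y\subset\mathbb R^k$ and a simplicial cone $U$, put
$$Q(Y,U)=\operatorname{conv}Y+U^\circ,\qquad U^\circ=\{u:c\cdot u\le0\text{ for all }c\in U\}.$$
Its normal cones are those of $\operatorname{conv}Y$ intersected with $U$. Its vertices are the points of $Y$ that uniquely maximize some $c\in\operatorname{int}U$. If $\operatorname{conv}Y$ is $k$-dimensional we also allow $U=\mathbb R^k$, so that $Q(Y,U)=\operatorname{conv}Y$.

**Lemma 3.** If $U$ is a finite union of simplicial cones, then every flag of $Q(Y,U)$ is a flag of $Q(Y,U')$ for one of these cones $U'$.

*Proof.* Let $N_j$ be the normal cone at $F_{k-j}$. Then $N_1\subset\dots\subset N_k$ are faces of $N_k$, and $\dim N_j=j$. Pick $c_j$ in the relative interior of $N_j$ and put
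$$c^{(j)}(\eta)=c_1+\eta c_2+\dots+\eta^{j-1}c_j\in N_j\qquad(\eta>0).$$
Some $U'$ contains $c^{(k)}(\eta)$ for arbitrarily small $\eta$. For each inequality $g\cdot c\ge0$ defining $U'$, the first nonzero number among $g\cdot c_1,\dots,g\cdot c_k$ is then positive. So $U'$ contains $c^{(j)}(\eta)$ for all $j$ and all small $\eta$.

It follows that $N_j\cap U'$ is a $j$-dimensional face of $N_k\cap U'$, which is the normal cone of $Q(Y,U')$ at $F_0$. The corresponding face of $Q(Y,U')$ has affine hull $F_0+N_j^\perp=E_{k-j}$. ∎

**Lemma 4.** Take $\nu$ hyperplanes through $0$ in $\mathbb R^k$ whose normals span a space of dimension at most $q$. Every simplicial cone $U$ is a union of $O_k((\nu+1)^{\max(q-1,0)})$ simplicial cones whose interiors avoid the hyperplanes.

*Proof.* Assume the span has dimension $q\ge1$. The arrangement in this span has a triangulation into $O(\nu^{q-1})$ simplicial cones, by the bottom-vertex triangulation [Ma, Ch. 6]. Pull these cones back to $\mathbb R^k$ and intersect them with $U$. Each full-dimensional intersection has at most $2k$ facets, so it is a union of $O_k(1)$ simplicial cones. ∎

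## 3. Localizing the optimum

Let $L$ be a rational subspace. A set $S\subset\mathbb Z^n$ is *$r$-thin modulo $L$* if $L^\perp$ is spanned by integer vectors $w$ with $\operatorname{wd}_w(S)\le e^r$. It is *$r$-small* if it is $r$-thin modulo $\{0\}$.

A vector $c\in\mathbb R^n$ is *generic* if its coordinates are linearly independent over $\mathbb Q$. It then has a unique maximizer $x(c)$ on any finite nonempty $X\subset\mathbb Z^n$. The *sign pattern* of $c$ on a finite set $H$ is $(\operatorname{sgn}c\cdot u)_{u\in H}$.

The next proposition says that about $r/\sigma$ linear tests on $c$ reduce the scale of the problem from $r$ to $\sigma$, unless one of boundedly many critical scales interferes.

**Proposition 5.** Let $X$ be an $r$-small $m$-set, $r\ge1$, and let $L_0$ be a rational subspace. To each generic $c$ one can attach a set $\Gamma(c)$ of at most $C$ real numbers, its *critical scales*, with the following property.

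Suppose that $\log(2\kappa)\le\sigma\le\sigma'/2$, that $\sigma'\le r$, and that $X$ is $\sigma$-thin modulo $L_0$. Put $D=(2r/\sigma')^C$. Then there is $H\subset L_0$ with $|H|\le Dr/\sigma$ such that, for each sign pattern on $H$, the set
$$\{x(c):\ c\text{ is generic, has this pattern, and }\Gamma(c)\cap(\sigma,\sigma']=\emptyset\}$$
is a union of at most $D$ sets that are $C\sigma$-small.

The set $\Gamma(c)$ depends on $X$ and $L_0$, but not on $\sigma$ or $\sigma'$.

*Proof.* By a change of basis and Lemma 1, assume $X=P\cap\mathbb Z^n$, where $P=\{Ax\le b\}$ is a polytope with at most $C$ rows $a_i$ and with $A,b$ integral. Moreover, $b_i-a_i\cdot x\le R$ on $P$, where $R\ge2$ is a power of $2$ and $\log R\le Cr$.

**Step 1: a flat body that captures the optimum.** Fix a generic $c$ and a nonzero rational subspace $L$, and put $x=x(c)$. Consider the linear program of maximizing $c$ over $P\cap(x+L)$. Choose an optimal vertex $v$ and an optimal basis $B$. Thus the rows $a_i$, $i\in B$, are tight at $v$, their restrictions form a basis of the dual of $L$, and
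$$c|_L=\sum_{i\in B}y_i\,a_i|_L,\qquad y_i\ge0.$$
Since $c$ is generic, $y_{\max}=\max y_i$ is positive. Put
$$s_i=b_i-a_i\cdot v+\tfrac12,\qquad t_i=\begin{cases}\min(R,\ y_{\max}/y_i)&i\in B,\\ R&i\notin B,\end{cases}$$
where $y_{\max}/0=\infty$. For $g\ge1$ define
$$K_g=\{u\in L:\ -g\,t_i\le a_i\cdot u\le s_i\text{ for all }i\}.$$
This is a convex body in $L$ with $0$ in its relative interior.

Let $g$ be the least power of $2$ in $[1,R]$ with $\omega(K_g)>\kappa$. If there is none, let $g=R$. Write $K=K(c,L)=K_g$. We claim that
$$\omega(K)\le2\kappa\qquad\text{and}\qquad x-v\in nK.\tag{2}$$

For $i\in B$ with $y_i=y_{\max}$ we have $\operatorname{wd}_{a_i}(K_1)\le3/2$, so $\omega(K_1)\le\kappa$. Since $K_{2g}\subset2K_g$, the first assertion follows.

For the second, note that $-R\le a_i\cdot(x-v)\le s_i$ for all $i$. This suffices if $g=R$. Otherwise, flatness gives an integer point $x'\in v+K$. It satisfies $a_i\cdot x'\le b_i+\frac12$ for all $i$, so $x'\in X$. Therefore
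$$\sum_{i\in B}y_i\,a_i\cdot(v-x)=c\cdot(v-x)\le c\cdot(v-x')\le\sum_{i\in B}y_i\,g\,t_i\le n\,g\,y_{\max}.$$
Every term on the left is nonnegative. Together with $a_i\cdot(v-x)\le R$, this gives $a_i\cdot(v-x)\le ngt_i$ for all $i$, which proves (2).

**Step 2: critical scales.** For $\rho\ge\log(2\kappa)$ put
$$W_K(\rho)=\operatorname{span}\{w\in\mathbb Z^n:\operatorname{wd}_w(K)\le e^\rho\}.$$
This is an increasing, right-continuous family of subspaces with at most $n$ jumps. By (2), it strictly contains $L^\perp$.

Call the subspaces $W_K(\rho)^\perp\subsetneq L$ the *children* of $L$. Starting from $L_0$ and stopping at $\{0\}$, we obtain a tree with at most $C$ nodes. Let $\Gamma(c)$ consist of the jump points of $W_{K(c,L)}$ for all nonzero $L$ in this tree.

**Step 3: types.** Now fix $\sigma$ and $\sigma'$, and consider only generic $c$ with $\Gamma(c)\cap(\sigma,\sigma']=\emptyset$. Each such $c$ determines a chain $L_0\supsetneq L_1\supsetneq\dots\supsetneq\{0\}$ by
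$$L_{j+1}^\perp=W_{K(c,L_j)}(\sigma)=W_{K(c,L_j)}(\sigma').$$
The *type* of $c$ is this chain together with the bases $B_j$ chosen in Step 1.

There are at most $(2r/\sigma')^C$ types. To see this, fix $L_j$. There are at most $C$ choices for $B_j$. The numbers $s_i$ and $gt_i$ defining $K(c,L_j)$ lie in $[\frac12,R^2]$. Divide the range of their logarithms into at most $Cr/\sigma'$ intervals of length $\sigma'/2$. If two bodies $K,K'$ have their parameters in the same intervals, then $K'\subset e^{\sigma'/2}K$. Hence
$$W_K(\sigma)\subset W_{K'}(\sigma')=W_{K'}(\sigma).$$
By symmetry the two bodies give the same $L_{j+1}$. The bound on the number of types follows.

**Step 4: the tests.** For each pair $(L,B)=(L_j,B_j)$ occurring in a type, let $(d_i)_{i\in B}$ be the basis of $L$ dual to $(a_i|_L)_{i\in B}$. Then $y_i=c\cdot d_i$. Put into $H$ all vectors
$$d_i-e^{\nu\sigma}d_l,\qquad i,l\in B,\quad\nu=0,1,\dots,\lceil(\log R)/\sigma\rceil.$$
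Then $H\subset L_0$ and $|H|\le Dr/\sigma$. The type and the sign pattern of $c$ determine each $t_i$, at each level $j$, up to a factor $e^\sigma$.

**Step 5: descent along the chain.** Let $\mathcal C$ be a set of objectives with the same type and sign pattern, and suppose $x(\mathcal C)$ is $C\sigma$-thin modulo $L_j\neq\{0\}$. We split $\mathcal C$ into at most $C$ classes whose sets of optima are $C\sigma$-thin modulo $L_{j+1}$, with a larger constant. The hypothesis holds for $j=0$ and there are at most $n$ levels, so this will finish the proof.

Write $(L,B)=(L_j,B_j)$. Let $u_1,\dots,u_p$ be integer vectors that form a basis of the space $L^\perp$ and have widths at most $e^{C\sigma}$ on $x(\mathcal C)$. The vertex in Step 1 is $v(x(c))$, where
$$v(x)=x+\sum_{i\in B}(b_i-a_i\cdot x)\,d_i .$$
This affine map is constant on cosets of $L$.

Fix $x_0\in x(\mathcal C)$. Each $s_i$ is then a fixed affine function of the integer vector $(u_l\cdot(x(c)-x_0))_{l\le p}$, whose entries are at most $e^{C\sigma}$ in absolute value. Also $s_i\ge\frac12$. By Lemma 2, we can split $\mathcal C$ into at most $C$ classes, on each of which every $s_i$ varies by a factor of at most $e^\sigma$.

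In one such class, take a member with the largest $g$, and let $K^*$ be its body. By Step 4, every member $c$ of the class has $K(c,L)\subset e^\sigma K^*$. By (2),
$$x(c)-v(x(c))\in ne^\sigma K^*.\tag{3}$$

The space $L_{j+1}^\perp$ is spanned by integer vectors $w$ with $\operatorname{wd}_w(K^*)\le e^\sigma$. For each such $w$, write $w\cdot v(x)=\sum_l\xi_l\,u_l\cdot x+\text{const}$ with real $\xi_l$. The integer vector $w'=w-\sum_l\lfloor\xi_l\rfloor u_l$ satisfies
$$w'\cdot x=w\cdot(x-v(x))+\sum_l(\xi_l-\lfloor\xi_l\rfloor)\,u_l\cdot x+\text{const}.$$
By (3), its width on the optima of the class is at most $ne^{2\sigma}+ne^{C\sigma}$. The vectors $w'$ and $u_l$ together span $L_{j+1}^\perp$, as required. ∎

## 4. A bound in terms of successive widths

**Proposition 6.** Let $X$ be an $m$-set. Suppose $w_1,\dots,w_n\in\mathbb Z^n$ are independent and
$$\operatorname{wd}_{w_j}(X)\le e^{r_j},\qquad1\le r_1\le\dots\le r_n.$$
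Let $1\le k\le n$, and let $\pi:\mathbb R^n\to\mathbb R^k$ be linear and injective on $\mathbb Z^n$. For every simplicial cone $U$ and every $0<\varepsilon\le1$, the polyhedron $Q(\pi X,U)$ has at most
$$C(n,m,\varepsilon)\;r_n^{\varepsilon}\prod_{j=n-k+1}^{n-1}r_j$$
flags.

*Proof.* An *$r$-piece* is a nonempty set of the form
$$\{x\in X:\ \alpha_j\le u_j\cdot x\le\alpha_j+e^r,\ j=1,\dots,n\},$$
where the $u_j$ are independent integer vectors. It is an $r$-small $(m+2n)$-set. Every $r$-small subset of $X$ lies in an $r$-piece.

Say that $Y\subset X$ *supports* a flag in $U$ if the flag belongs to both $Q(\pi X,U)$ and $Q(\pi Y,U)$. By restriction, every set between $Y$ and $X$ then supports it too.

For $r\ge1$, let $\Psi(r)$ be the largest number of flags supported in one simplicial cone by a union of at most $n^2$ $r$-pieces. Put
$$\Phi(r)=\prod_{j=n-k+1}^{n-1}\min(r_j,r).$$
Since $X$ is an $r_n$-piece, it suffices to prove $\Psi(r)\le C(n,m,\varepsilon)\,\Phi(r)\,r^\varepsilon$.

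Let $C_0$ be an integer that serves for all the constants in Proposition 5, with $m+2n$ in place of $m$. Put
$$T=n^2(n+1)C_0+n+1.$$
We will choose constants $M_0=1,M_1,\dots,M_T$ with $M_i\ge2C_0M_{i-1}$. The symbol $D_i$ denotes a quantity that depends only on $n,m,M_1,\dots,M_{i-1}$ and may change from line to line. In particular, it does not depend on $M_i$.

Let $r\ge r_*:=M_T\log(2\kappa)$, and put $\sigma_i=r/M_i$. Fix a simplicial cone $U$ and a union $Y$ of at most $n^2$ $r$-pieces.

**Step 1: nested subdivisions.** For $1\le i\le T$ put
$$L^{(i)}=\{w_j:r_j\le\sigma_i\}^\perp,\qquad p_i=\max\big(\min(k,\dim L^{(i)})-1,\ 0\big).$$
There are at most $n+1$ distinct spaces $L^{(i)}$, and $X$ is $\sigma_i$-thin modulo $L^{(i)}$.

Apply Proposition 5 to each piece of $Y$, with $L_0=L^{(i)}$ and $(\sigma,\sigma')=(\sigma_i,\sigma_{i-1})$. Let $H_i\subset L^{(i)}$ be the union of the resulting sets $H$. Then $|H_i|\le D_iM_i$.

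Put $\mathcal T_0=\{U\}$. Obtain $\mathcal T_i$ by applying Lemma 4 to every cone of $\mathcal T_{i-1}$ and the hyperplanes $(\pi u)^\perp$, where $u\in H_i$ and $\pi u\ne0$. Then
$$|\mathcal T_i|\le D_iM_i^{p_i}.$$

For $U'\in\mathcal T_i$, the sign pattern of $\pi^{\mathsf T}c$ on $H_i$ is constant for $c\in\operatorname{int}U'$. Proposition 5 therefore attaches to $U'$ a *list* of at most $D_i$ $(C_0\sigma_i)$-pieces with the following property. Suppose $c\in\operatorname{int}U'$, and $\pi^{\mathsf T}c$ is generic and has no critical scale in $(\sigma_i,\sigma_{i-1}]$ with respect to $L^{(i)}$ and a given piece of $Y$. Then its optimum on that piece lies in a member of the list.

**Step 2: each flag has few witnesses.** Let $E$ be a flag supported by $Y$ in $U$. By Lemma 3 there are cones $U\supset U_1\supset\dots\supset U_T$, with $U_i\in\mathcal T_i$, such that $E$ is a flag of every $Q(\pi X,U_i)$. We have
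$$Q(\pi Y,U)\subset Q(\pi Y,U_i)\subset Q(\pi X,U_i).$$
So $Y$ supports $E$ in $U_i$, by restriction.

Let $V_i\subset Y$ be the set of points that project to vertices of $Q(\pi Y,U_i)$. Then $V_1\supset\dots\supset V_T$. Writing $\vec E_j$ for the direction space of $E_j$, we have
$$Q(\pi Y,U_i)\cap E_j=\operatorname{conv}(\pi V_i\cap E_j)+(U_i^\circ\cap\vec E_j).\tag{4}$$

For each $j$, choose an affine basis of $\pi V_T\cap E_j$. Extend it to an affine basis of $\pi V_{T-1}\cap E_j$, and continue in this way down to $V_1$. This uses at most $j+1$ points. Let $Z\subset V_1$ consist of the preimages of all points chosen, for all $j$. Then $|Z|\le n^2$. By (4) and restriction,
$$Z\cap V_i\text{ supports }E\text{ in }U_i\quad\text{for every }i.\tag{5}$$

**Step 3: a scale that suits all witnesses.** For $x\in Z$, let $i(x)$ be the largest $i$ with $x\in V_i$. Choose $c_x\in\operatorname{int}U_{i(x)}$ so that $\pi^{\mathsf T}c_x$ is generic and is maximized on $Y$ at $x$. This is possible because the non-generic choices lie in countably many hyperplanes, $\pi$ being injective on $\mathbb Z^n$. Also choose a piece of $Y$ containing $x$. Then $x$ is the optimum of $\pi^{\mathsf T}c_x$ on that piece.

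Collect the critical scales of these objectives on these pieces, for all the spaces $L^{(i)}$, and add $r_1,\dots,r_n$. This gives fewer than $T$ numbers. So one of the disjoint intervals $(\sigma_i,\sigma_{i-1}]$ contains none of them.

For this $i$, each $x\in Z\cap V_i$ has $c_x\in\operatorname{int}U_i$, and hence lies in a member of the list of $U_i$. By (5), the flag $E$ is supported in $U_i$ by a union of at most $n^2$ members of that list.

Call $i$ *admissible* if $(\sigma_i,\sigma_{i-1}]$ contains no $r_j$. Counting the choices of $i$, of $U_i$, and of the members of its list, we obtain
$$\Psi(r)\le\sum_{i\text{ admissible}}D_i\,M_i^{p_i}\,\Psi(C_0\sigma_i).\tag{6}$$

**Step 4: solving the recursion.** Exactly $p_i$ indices $j\in[n-k+1,n-1]$ have $r_j>\sigma_i$. If $i$ is admissible, these indices all have $r_j>\sigma_{i-1}$. Hence
$$\Phi(C_0\sigma_i)\le C_0^k\,\Phi(\sigma_i)=C_0^k(M_{i-1}/M_i)^{p_i}\,\Phi(\sigma_{i-1})\le D_iM_i^{-p_i}\,\Phi(r).$$
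By (6), the function $G(r)=\Psi(r)/(\Phi(r)r^\varepsilon)$ satisfies
$$G(r)\le\sum_{i=1}^TD_iM_i^{-\varepsilon}\,G(C_0r/M_i).$$

Choose $M_1,\dots,M_T$ successively so large that $D_iM_i^{-\varepsilon}\le1/T$. Then $G(r)\le\sup_{1\le\rho\le r/2}G(\rho)$ for $r\ge r_*$. For $r\le r_*$, an $r$-piece has at most $(e^{r_*}+1)^n$ points, so $G(r)\le C(n,m,\varepsilon)$. The same bound follows for all $r\ge1$. ∎

**Proof of Theorem 2.** The cases where $\pi(P_I)$ is empty or a point are trivial. After reducing $k$, we may assume that $\pi(P_I)$ is $k$-dimensional. Face numbers of polytopes are lower semicontinuous [EGK], so we may perturb $\pi$ to be injective on $\mathbb Z^n$. Apply Lemma 3 to the $2^k$ orthants, and then Proposition 6 with all $r_j=\log(2N)$. Every nonempty proper face belongs to a flag, so the bound follows. ∎

## 5. The dual lattice and the logarithmic plane

For $k=n$, Proposition 6 gives the exponent $n-1+\varepsilon$. We now remove the $\varepsilon$. Each facet lies in a box of bounded lattice width. In such a box $r_1$ is bounded, and this saves a factor.

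For $t\in\mathbb R^n_{>0}$ write $\|u\|_t=\max_it_i|u_i|$. The *logarithmic plane* is $\mathbb R^n/\mathbb R(1,\dots,1)$. We normalize its volume so that the projection from each coordinate hyperplane preserves volume.

Let $\Lambda\supset\mathbb Z^n$ be a lattice and let $R\ge2$. For nonzero $w\in\Lambda$ define $\tau(w)$ by
$$\tau_i(w)=\min(R,\ 1/|w_i|).$$
Call $w$ *minimal* if all $\tau_i(w)\ge1/R$ and every nonzero $u\in\Lambda$ has $\|u\|_{\tau(w)}\ge1$. In that case, let $\lambda_1(w)\le\dots\le\lambda_n(w)$ be the successive minima of $\Lambda$ in this norm. We have $\lambda_1(w)=1$ because $\|w\|_{\tau(w)}\le1$, and $\lambda_n(w)\le R$ because $\Lambda\supset\mathbb Z^n$.

**Lemma 7.** We have
$$\sum_{w\text{ minimal}}\ \prod_{j=2}^n\big(1+\log\lambda_j(w)\big)\le C(\log R)^{n-1}.$$

*Proof.* Fix a minimal $w$, and write $\tau=\tau(w)$ and $\lambda_j=\lambda_j(w)$. Choose independent lattice vectors realizing the successive minima. Let $S_j$ be the span of the first $j$ of them, with $S_0=\{0\}$. Every lattice vector outside $S_{j-1}$ has $\tau$-norm at least $\lambda_j$.

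We order the coordinates by Gaussian elimination with pivoting. Given $i_1,\dots,i_{j-1}$, choose $z_j\in S_j$ that vanishes in these coordinates and has $\|z_j\|_\tau=1$. Let $i_j$ be a coordinate where its norm is attained.

For $u=\sum_{l\le j}\alpha_lz_l\in S_j$, put $\mu=\max_{l\le j}\tau_{i_l}|u_{i_l}|$. Then $|\alpha_l|\le\mu+\sum_{l'<l}|\alpha_{l'}|$, so $|\alpha_l|\le2^{l-1}\mu$. Therefore
$$\|u\|_\tau\le2^n\max_{l\le j}\tau_{i_l}|u_{i_l}|\qquad(u\in S_j).\tag{7}$$

Consider all weights $t$ with
$$t_{i_1}=\tau_{i_1},\qquad\frac{\tau_{i_j}}{e\lambda_j}\le t_{i_j}\le\tau_{i_j}\quad(2\le j\le n).$$
The points $(\log t_i)_i$ project onto a cell $\mathcal R_w$ of the logarithmic plane. Its volume is $\prod_{j\ge2}(1+\log\lambda_j)$. All these cells lie in the image of $[-1-2\log R,\ \log R]^n$, which has volume at most $C(\log R)^{n-1}$.

It remains to bound their overlap. Take $t$ as above and $u\in\Lambda\cap(S_j\setminus S_{j-1})$. By (7), some $l\le j$ has $\tau_{i_l}|u_{i_l}|\ge2^{-n}\lambda_j$. Since $\lambda_l\le\lambda_j$, this gives $\|u\|_t\ge2^{-n}/e$. Also $\|w\|_t\le1$. Hence
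$$\|w\|_t\le2^ne\min_{0\ne u\in\Lambda}\|u\|_t.$$
This inequality is invariant under scaling $t$. For a given $t$, a volume packing argument shows that at most $(2^{n+1}e+1)^n$ lattice vectors $w$ satisfy it. So each point of the logarithmic plane lies in at most $C$ cells. ∎

**Proposition 8.** If $X\subset[-N,N]^n$ is an $m$-set and $N\ge2$, then $\operatorname{conv}X$ has at most $C(\log N)^{n-1}$ chains of faces.

*Proof.* After passing to the lattice in $\operatorname{aff}X$ and changing basis, we may assume that $\operatorname{conv}X$ is full-dimensional. Every chain of nonempty proper faces extends to a flag, so it suffices to count flags.

Take $A,b$ from Lemma 1 and put $P^+=\{x:a_i\cdot x\le b_i+\frac12\text{ for all }i\}$. This polytope has the same integer points.

**Step 1: each facet lies in a flat box.** Let $F$ be a facet of $\operatorname{conv}X$, defined by the valid inequality $c\cdot x\le\beta$. Consider the cap
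$$K=\{x\in P^+:c\cdot x\ge\beta\}.$$
It contains $F$, and it contains a vertex $v$ of $P^+$ maximizing $c$. It also contains half of a ball of radius $N^{-C}$ about a vertex of $F$. So the widths $t_i=\operatorname{wd}_{a_i}(K)$ lie in $[N^{-C},N^C]$. The cap has no interior integer point, so $\omega(K)\le\kappa$.

Put $\Pi_0=\{u:|a_i\cdot u|\le t_i\text{ for all }i\}$ and $\gamma=\operatorname{wd}_c(K)$. Clearly $K\subset v+\Pi_0$.

Write $c=\sum y_ia_i$ with $y_i\ge0$, using at most $n$ rows that are tight at $v$. For these rows and $x\in K$, we have $0\le y_i\,a_i\cdot(v-x)\le c\cdot(v-x)\le\gamma$. Hence $y_it_i\le\gamma$, and so $|c\cdot u|\le n\gamma$ on $\Pi_0$.

The centroid $z$ of $K$ satisfies the classical inclusion $K-K\subset(n+1)(K-z)$. So its slack is at least $t_i/(n+1)$ in the $i$-th inequality of $P^+$, and at least $\gamma/(n+1)$ in $c\cdot x\ge\beta$. It follows that
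$$z+\frac{1}{n(n+1)}\,\Pi_0\subset K.$$

Choose a set $B$ of $n$ rows maximizing $|\det(a_i/t_i)_{i\in B}|$, and put
$$\Pi=\{u:|a_i\cdot u|\le t_i\text{ for }i\in B\}.$$
By Cramer's rule, each $a_l/t_l$ is a combination of the $a_i/t_i$, $i\in B$, with coefficients in $[-1,1]$. So $\Pi_0\subset\Pi\subset n\Pi_0$. We conclude that
$$F\subset v+\Pi,\qquad\omega(\Pi)\le n^2(n+1)\kappa.\tag{8}$$

There are at most $C$ pairs $(v,B)$. From now on we fix one, and number the rows of $B$ as $1,\dots,n$.

**Step 2: charging to the dual lattice.** In the coordinates $(a_i\cdot x)_{i\le n}$, the lattice dual to $\mathbb Z^n$ is
$$\Lambda=\Big\{u\in\mathbb R^n:\ \sum_iu_ia_i\in\mathbb Z^n\Big\}.$$
It contains $\mathbb Z^n$, and its vectors have a common denominator at most $N^C$. The width of $\Pi$ in the direction $\sum u_ia_i$ is $2\sum t_i|u_i|$.

Let $w$ be a shortest nonzero vector of $\Lambda$ for $\|\cdot\|_t$, and put $\mu=\|w\|_t$. By (8) and the bound on denominators, $N^{-C}\le\mu\le C$. Fix $R=N^C$ so large that $t_i/\mu\in[1/R,R]$ for all $i\le n$ and all facets under consideration.

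Then $\tau(w)\ge t/\mu$ coordinatewise, so $w$ is minimal. Charge $F$ to $w$. By (8), the integer points of $F$ lie in
$$X_w=\{x\in X:\ |a_i\cdot(x-v)|\le C\tau_i(w)\text{ for }i\le n\}.$$

**Step 3: summing the charges.** If some facet is charged to $w$, then $X_w$ is an $(m+2n)$-set. Vectors realizing the $\lambda_j(w)$ give independent integer directions in which $X_w$ has widths at most $C\lambda_j(w)$.

Apply Proposition 6 with $\pi=\mathrm{id}$, $\varepsilon=1$ and $r_j=C+\log\lambda_j(w)$. Since $\lambda_1(w)=1$, for each orthant $U$ the polyhedron $Q(X_w,U)$ has at most
$$C\prod_{j=2}^n\big(1+\log\lambda_j(w)\big)$$
flags.

Now take a flag of $\operatorname{conv}X$ whose facet is charged to $w$. By Lemma 3, it is a flag of $Q(X,U)$ for some orthant $U$. Its faces in $\operatorname{conv}X$ lie in $\operatorname{conv}X_w$, so by restriction it is a flag of $Q(X_w,U)$. Sum over $w$ using Lemma 7, and then over $U$, $v$ and $B$. ∎

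## 6. The upper bounds in Theorem 1

From here on, constants depend only on $n$.

**Part (a).** Put $Q=P_I$. As in Proposition 8, we may pass to the affine hull of $Q$ and change basis, adding the inequalities of a bounding cube. Dimensions at most $1$ are trivial, so assume $\dim Q=n\ge2$.

We first cover $P$ by simplices, as Chirkov did for the vertex bound (see [Zo]). Move the facets of $P$ slightly outward, so that $P$ becomes simple and keeps the same integer points. By the upper bound theorem it has $O(m^h)$ vertices. Each vertex lies in $n!$ flags, so the barycentric subdivision of $P$ has $O(m^h)$ simplices.

Order the vertices of $Q$, and write $\min G$ for the first vertex of a face $G$. Consider the pulling triangulation of $\partial Q$ [St]. It triangulates every proper face. Each of its simplices has vertex set
$$\{\min G_0,\dots,\min G_j\}\tag{9}$$
for some chain of faces $G_0\supsetneq\dots\supsetneq G_j$ of $Q$.

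This triangulation is a simplicial $(n-1)$-sphere. By the Dehn–Sommerville relations [Gr, Ch. 9], its total number of simplices is at most a constant times the number of simplices with at most $h$ vertices. So it suffices to count the latter.

The vertices of such a simplex lie in the convex hull $P'\subset P$ of at most $h$ simplices of the barycentric subdivision. There are $O(m^{h^2})$ choices of $P'$, and each has $O(1)$ facets.

Fix $P'$ and put $Q'=P'_I\subset Q$. Order the vertices of $Q'$ so that those which are vertices of $Q$ come first, in their given order. If the set (9) lies in $P'$, then $G_i\cap Q'$ is a face of $Q'$ whose first vertex is $\min G_i$. So (9) is the set of first vertices of a chain of faces of $Q'$. By Proposition 8 there are $O((\log N)^{n-1})$ such chains. This proves (a).

For the other two parts we use the following observation. If $S$ is a cube, the faces of $P_I$ that are affinely spanned by their integer points in $S$ meet $(P\cap S)_I$ in distinct faces.

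**Part (b).** By [Sc, Theorem 17.1], $P_I=\operatorname{conv}\{x_i\}+\operatorname{cone}\{y_j\}$ for integer vectors with entries at most $2^{C\varphi}$ in absolute value. Every nonempty face is affinely spanned by the points $x_i$ and $x_i+y_j$ that it contains. Apply the observation and (a) to a cube of radius $2^{C\varphi+1}$.

**Part (c).** Round $b$ down to an integer vector. By a unimodular change of variables, bring an $n\times n$ submatrix of largest absolute determinant into Hermite normal form. Every other row is a combination of its rows with coefficients in $[-1,1]$. So all entries of $A$ are now at most $n\Delta$ in absolute value.

Let $\rho$ be $n$ times the largest absolute value of a minor of $A$ of any order. Then $\rho\le(2\Delta)^C$. We use two standard results ([CGST]; [Sc, Theorems 17.2 and 17.3]), with distances in the maximum norm.

1. If the linear and the integer program both have an optimum, every linear optimum is within $\rho$ of an integer optimum.
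2. Every feasible integer point that is not optimal is within $\rho$ of a better feasible integer point.

By the first result, every vertex $x$ of $P_I$ is within $\rho$ of a vertex of $P$. By the second, the cone generated by $P_I-x$ is generated by the vectors $x'-x$ with $x'\in P\cap\mathbb Z^n$ and $\|x'-x\|_\infty\le\rho$.

So every nonempty face of $P_I$ is affinely spanned by its integer points in a cube of radius $2\rho$ about one of the $O(m^h)$ vertices of $P$. Apply the observation and (a) to each of these cubes, after an integer translation. ∎

## 7. Lower bounds

### Sharpness in Theorem 1

This is the unit-group construction of [BHL]. Embed the ring of integers of a totally real field of degree $n$ as a lattice in $\mathbb R^n$. Its Klein polyhedron in the positive orthant is locally a polyhedron and has bounded faces (see [Ge, §1]). The totally positive units act on it, and only the unit $1$ preserves a bounded face.

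Fix a $j$-dimensional face. By Dirichlet's unit theorem, $\Omega((\log N)^{n-1})$ of its images lie in
$$\Big\{x\ge0:\ 1\le\sum_i x_i\le N\Big\}.$$
They are distinct faces of the convex hull of the lattice points in this polytope. Writing the polytope in a lattice basis proves sharpness in (a). Lemma 1 then gives sharpness in (b) and (c). ∎

### Proof of Theorem 3

**Step 1: a polytope with a large planar projection.** We use a deformed product in the style of [AZ]; a similar construction for the parabola appears in [BDHM].

Let $\psi(x)$ equal $x^2$ at integers and be linear between consecutive integers. Then $\psi$ increases on $[0,\infty)$, and $\psi(x)-x^2$ is even and $1$-periodic.

Define a polytope $D\subset\mathbb R^{2q}$, with coordinates $(x_l,y_l)_{l\le q}$, as follows. Require $0\le x_l\le M^l$ and $y_l\le M^lx_l$ for all $l$, and $y_1\ge\psi(x_1)$. For $l\ge2$, put $k=M^{l-1}$ and require, for each $a\in\{0,k,\dots,Mk\}$,
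$$y_l-y_{l-1}\ge\begin{cases}2ax_l-a^2&\text{if }a/k\text{ is even},\\ 2ax_l-a^2+k^2-2kx_{l-1}&\text{if }a/k\text{ is odd}.\end{cases}$$
These are $O(M)$ linear inequalities. We claim that the projection of $D$ to $(x_q,y_q)$ is
$$S_0=\operatorname{conv}\{(x,x^2):x=0,1,\dots,M^q\}.$$

Given an integer $x_q\in[0,M^q]$, put $x_{l-1}=\operatorname{dist}(x_l,2M^{l-1}\mathbb Z)$ and $y_l=x_l^2$. The displayed inequalities become $(x_l-a)^2\ge x_{l-1}^2$ and $(x_l-a)^2\ge(k-x_{l-1})^2$, and both hold. So every vertex of $S_0$ lifts to an integer point of $D$.

Conversely, we show by induction that $y_l\ge\psi(x_l)$ on $D$. Write $x=x_l$, $u=x_{l-1}$ and $d=\operatorname{dist}(x,2k\mathbb Z)$. Two consecutive values of $a$ enclosing $x$ give
$$y_l\ge x^2-d^2+\psi(u),\qquad y_l\ge x^2-(k-d)^2+\psi(k-u).$$
The first gives $y_l\ge\psi(x)$ when $u\ge d$, and the second does so when $u\le d$. This proves the claim.

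**Step 2: combining $q$ copies.** Translate $(x_q,y_q)$ so that the interior point $(1,2)$ of $S_0$ becomes the origin. Let $S\subset(\mathbb R^2)^q$ be the convex hull of $q$ copies of $S_0$, one in each factor. This free sum has $(M^q+1)^q$ facets.

Let $J$ be a large integer. Obtain $D_j$ from $D$ by multiplying the coordinates $(x_q,y_q)$ by $J$ and permuting the factors so that these coordinates occupy the $j$-th factor.

Put $\ell=\lceil\log_2q\rceil$. Assign an index $j\le q$ to each vertex of $[0,1]^\ell$, using every index. Define $P\subset\mathbb R^{2q}\times[0,1]^\ell$ by a cube containing all the $D_j$ and by the following constraints. For each vertex of $[0,1]^\ell$, impose the inequalities of its $D_j$, relaxed by a large multiple of the $\ell^1$-distance to that vertex. This distance is an affine function on $[0,1]^\ell$.

Then $P$ has $O(M)$ facets, and its integer points project onto $\bigcup_j(D_j\cap\mathbb Z^{2q})$. Let $Q$ be the projection of $P_I$ to $\mathbb R^{2q}$, divided by $J$. Its Hausdorff distance from $S$ is at most $\eta=M^C/J$.

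For each facet of $S$, choose a boundary point of $Q$ within $\eta$ of the centroid of the facet. The polytope $S$ is simplicial and has integer vertices with entries at most $M^C$. So the midpoint of two distinct centroids lies at depth at least $M^{-C}$ in $S$.

Take $J$ to be a sufficiently large fixed power of $M$. Then the midpoint of any two chosen points is interior to $Q$, so no two of them lie on a common facet. Thus $Q$ has at least $M^{q^2}$ facets, and their preimages are distinct faces of $P_I$. If $n>2q+\ell$, take the product with a unit cube. ∎
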